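\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cF}{\mathcal F}\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\mathbf e}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rel}{Rel}\DeclareMathOperator{\Diag}{Diag}

\title{Optimality of the simultaneous Brjuno condition\\ for commuting germs in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

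\begin{abstract}
By theorems of Stolovitch and Raissy, $h$ commuting germs of biholomorphisms of $\C^n$ which have diagonal linear parts and are simultaneously formally linearizable are holomorphically linearizable under a simultaneous Brjuno condition. We prove that this condition is optimal for every $n\ge2$ and every $h$. It is necessary and sufficient whenever the linear parts lie in a one-dimensional algebraic group, and in particular for all homotheties. We next show that, for any non-Brjuno number, there are non-linearizable commuting germs with multiplicatively independent eigenvalues whose small divisors are, apart from polynomially small ones, no worse than those of the given number.
\end{abstract}

{\small\noindent\emph{Mathematics Subject Classification.} Primary 37F50; Secondary 32H50.

\noindent\emph{Key words and phrases.} Simultaneous linearization, commuting germs, small divisors, optimality of the Brjuno condition.}

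\section{Introduction}

Whether a holomorphic germ with an indifferent fixed point is conjugated to its linear part depends on the arithmetic of its eigenvalues. For one germ in one variable the answer is complete. After Siegel \cite{Si}, Brjuno \cite{Brj} found a condition on the multiplier which forces linearizability, and Yoccoz \cite{Y} proved that every irrational rotation violating it is the linear part of a non-linearizable germ.

Moser \cite{M} observed that for commuting maps only the divisors which are small for all the maps at once should matter. His problem was studied for circle diffeomorphisms by Fayad and Khanin \cite{FK}, for germs in one variable by DeLatte \cite{D} and Biswas \cite{Bi}, and in several variables by Gramchev and Yoshino \cite{GY}, Stolovitch \cite{St} and Raissy \cite{R}. To state what is known we need two definitions. Let $\Lambda=(\Lambda_1,\dots,\Lambda_h)$ be a tuple of invertible matrices $\Lambda_k=\Diag(\lambda_{k,1},\dots,\lambda_{k,n})$, and write $\Lambda_k^Q=\prod_j\lambda_{k,j}^{Q_j}$ for $Q\in\Z^n$.

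\begin{definition}
Let $\omega_\Lambda(m)$ be the least non-zero value of
\[
\max_{1\le k\le h}|\Lambda_k^Q-\lambda_{k,j}|,\qquad Q\in\N^n,\quad 2\le Q_1+\dots+Q_n\le m,\quad 1\le j\le n
\]
(or $1$ if there is none). We say that $\Lambda$ satisfies the \emph{simultaneous Brjuno condition} if
\begin{equation}\label{B}
\sum_{\nu\ge0}\frac1{2^\nu}\log\frac1{\omega_\Lambda(2^{\nu+1})}<+\infty .
\end{equation}
For $\alpha\in\R^h\setminus\Q^h$ put $\omega_\alpha(m)=\min_{1\le q\le m}\|q\alpha\|$, where $\|\cdot\|$ is the distance to $\Z^h$ in the maximum norm. We call $\alpha$ \emph{Brjuno} or \emph{non-Brjuno} according as the series \eqref{B}, formed with $\omega_\alpha$, converges or diverges.
\end{definition}

\begin{definition}
We call $\Lambda$ \emph{rigid} if commuting germs $f_1,\dots,f_h$ of biholomorphisms of $(\C^n,0)$ with linear parts $\Lambda_1,\dots,\Lambda_h$ are simultaneously holomorphically linearizable as soon as they are simultaneously formally linearizable. The \emph{lattice of relations} of $\Lambda$ is
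$\Rel(\Lambda)=\{R\in\Z^n\mid \Lambda_k^R=1\text{ for all }k\}$.
\end{definition}

The simultaneous Brjuno condition implies rigidity: see \cite[Theorem 2.1]{St}, whose form of the condition we use, and \cite[Theorem 1.3]{R}. This is the analogue of Brjuno's theorem. Looking for an analogue of Yoccoz's theorem, one meets two questions.

\begin{itemize}
\item[(Q1)] \emph{For given linear parts, does the failure of \eqref{B} produce non-linearizable commuting germs?}
\item[(Q2)] \emph{Can \eqref{B} be replaced by a weaker bound on $\omega_\Lambda$ when there are many germs and their eigenvalues are independent?}
\end{itemize}

For $h=1$ and $\Rel(\Lambda)$ of rank $n-1$, P\'erez-Marco \cite[Theorem 5]{P2} answered (Q1) by taking the product of one of Yoccoz's germs with a linear map. For $h\ge2$ this is not available. Non-linearizable commuting germs in one variable exist \cite{P1}, but their multipliers come out of the construction and are not prescribed. Nor can one perturb by adding monomials, since commutation imposes infinitely many non-linear equations.

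We shall answer (Q1) for the same class of linear parts and any number of germs.

\begin{theorem}\label{T1}
Let $n\ge2$ and $h\ge1$, and assume that $\Rel(\Lambda)$ has rank $n-1$, that is, the Zariski closure of the group generated by $\Lambda_1,\dots,\Lambda_h$ is one-dimensional. Then $\Lambda$ is rigid if and only if it satisfies the simultaneous Brjuno condition.
\end{theorem}

An irrational homothety has no resonances, so the formal linearization of a germ with such a linear part linearizes all the germs commuting with it. We therefore get a statement with no formal hypothesis.

\begin{corollary}
Let $n\ge2$ and $\alpha\in\R^h\setminus\Q^h$. All the tuples of commuting germs $f_k(z)=e^{2\pi i\alpha_k}z+O(|z|^2)$ of $(\C^n,0)$ are simultaneously holomorphically linearizable if and only if $\alpha$ is Brjuno.
\end{corollary}

Theorem \ref{T1} comes from a more general obstruction, for which one relation is enough.

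\begin{theorem}\label{T2}
Let $\Lambda_1,\dots,\Lambda_h$ be unitary and diagonal, let $R\in\Rel(\Lambda)\setminus\{0\}$, and let $Q\in\N^n$ satisfy $Q_j>0$ whenever $R_j\ne0$. If $\Lambda_k^Q=e^{2\pi i\alpha_k}$ with $\alpha$ non-Brjuno, then $\Lambda$ is not rigid.
\end{theorem}

The next result gives a negative answer to (Q2).

\begin{theorem}\label{T3}
Let $n\ge2$ and $h\ge1$, and let $\alpha$ be any non-Brjuno number or vector. There are unitary diagonal matrices $\Lambda_1,\dots,\Lambda_h$, whose $nh$ eigenvalues are multiplicatively independent, and constants $c,\tau>0$, such that
\[
\omega_\Lambda(m)\ge c\min\{m^{-\tau},\omega_\alpha(m)\}\qquad(m\ge2),
\]
and such that $\Lambda$ is not rigid.
\end{theorem}

We do not claim that \eqref{B} is necessary for every individual tuple outside the class of Theorem \ref{T1}, and our constructions say nothing about $n=1$.

Let us describe the method. A divisor $e^{-bq}$ of order $q$ can be used to shrink the domain of linearization by a factor $e^{-b}$, and, as in Yoccoz's theorem, we want these losses to add up. The monomial which does this at a given step has size one on the current domain of linearization, so it is enormous on the original domain. We correct it to a function which is exactly invariant where it is large. This requires $h$ single-valued logarithms there, and the main point is to create such logarithms at increasing depths. The scheme is an approximation by conjugacy in the sense of Anosov and Katok \cite{AK}. The idea of deforming the complex structure in such a scheme and concluding by the Newlander--Nirenberg theorem is due to Berger \cite{Be}; see also \cite{De}, and \cite{PY} for the use of smooth models in the study of holonomy.

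The paper is organized as follows. In Section 2 we reduce the problem to a deformation of the suspension of $\Lambda$ and construct the corrected monomials. In Section 3 we prove Theorems \ref{T2} and \ref{T1}, and in Section 4 Theorem \ref{T3}. The appendix contains a lemma on Brjuno series.

\section{Deformations of the suspended linear action}

From now on $|\cdot|$ is the maximum norm, a dot is the bilinear scalar product, and $\e_k$ is the $k$-th vector of the standard basis.

\begin{remark}\label{prod}
A non-rigid tuple stays non-rigid if we add coordinates with arbitrary eigenvalues. Indeed, take the product of the non-linearizable germs with linear maps. A linearization of the product tangent to the identity, restricted and projected to the first factor, would linearize that factor.
\end{remark}

In this section $\Lambda_k=\exp(2\pi i\Diag\theta_k)$ with $\theta_k\in\R^n$. Put $N=n+h$ and
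\[
D=\{(z,t)\in\C^n\times(\C/\Z)^h\mid |z|\le1,\ |\mathrm{Im}\,t|\le1\},\qquad D^*=D\cap\{z_1\cdots z_n\ne0\}.
\]
Open sets are relative to $D$, and $\|\cdot\|_r$ is the $C^r$ norm in the coordinates $(z,t)$.

\begin{definition}
A \emph{structure} $\cS=(J,X_1,\dots,X_h)$ consists of a smooth almost complex structure and $h$ smooth real vector fields on $D$. It is \emph{integrable} if the Nijenhuis tensor of $J$ vanishes, $L_{X_k}J=0$ and $[X_j,X_k]=0$. The \emph{standard} structure consists of the usual $J$ and the generators of the flows $(z,t)\mapsto(\exp(2\pi is\Diag\theta_k)z,\,t+s\e_k)$.
\end{definition}

Let $\cF$ be the real distribution spanned by the $X_k$ and $JX_k$. Fix an open $C^0$-neighbourhood $\cN$ of the standard structure in which $dt\colon\cF\to\C^h$ is an isomorphism and the fields $Z_k\in\cF$ defined by $dt(Z_k)=\e_k$ satisfy
\begin{equation}\label{Z}
Z_k=X_k+\sum_js_{kj}X_j,\qquad \sum_j|s_{kj}|<\tfrac12 .
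\end{equation}
Here the complex coefficients act through $J$. An integrable structure in $\cN$ is \emph{admissible} if it is standard outside a compact subset of $D^*$. A point $(z,0)$ \emph{escapes} if its forward orbit under some $Z_k$ reaches $\{|z|>1/2\}$. This property persists under small $C^1$ perturbations of the structure.

\begin{proposition}\label{limit}
Let $\mathfrak S$ be a set of admissible structures containing the standard one. Assume that for all $\cS\in\mathfrak S$, $r\ge1$ and $\epsilon>0$ there is $\cS'\in\mathfrak S$ with $\|\cS'-\cS\|_r<\epsilon$ having an escaping point $(z,0)$ with $|z|<\epsilon$. Then $\Lambda$ is not rigid.
\end{proposition}

\begin{proof}
Apply the hypothesis repeatedly, with $r\to\infty$ and with $\epsilon\to0$ fast enough. The structures converge in $C^\infty$ to an integrable structure in $\cN$. This structure is tangent to infinite order to the standard one along $\{z=0\}$, and has escaping points converging to $(0,0)$.

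By the Newlander--Nirenberg theorem \cite{NN}, a smooth almost complex structure with zero Nijenhuis tensor has smooth holomorphic local coordinates. The $X_k$ thus define commuting holomorphic vector fields on the interior of $D$, and $\cF$ is a holomorphic foliation having $\{z=0\}$ as a leaf. The $Z_k$ commute, since their brackets lie in $\cF\cap\ker dt$. Their time-one maps are commuting smooth germs $g_k$ of the transversal $\{t=0\}$. They represent the holonomy of the leaf, and the Taylor series of $g_k$ is $\Lambda_kz$.

Take a $J$-holomorphic submersion to $(\C^n,0)$ defining $\cF$ near $(0,0)$, and let $\varphi$ be its restriction to $\{t=0\}$. The germs $f_k=\varphi\circ g_k\circ\varphi^{-1}$ commute and are holomorphic. As $J$ is standard to infinite order at $(0,0)$, the Taylor series $\hat\varphi$ of $\varphi$ does not involve $\bar z$, and we may take it tangent to the identity. Hence $f_k=\hat\varphi\circ\Lambda_k\circ\hat\varphi^{-1}$ formally. If the $f_k$ were holomorphically linearizable, the $g_k$ would have arbitrarily small invariant neighbourhoods of the origin, and no point close to $(0,0)$ could escape.
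\end{proof}

We shall describe structures through their linearizing coordinates. Fix $\nu\le N$, vectors $\sigma_k=(\sigma_k',\sigma_k'')\in\C^\nu\times\C^{N-\nu}$, and a vector $v\in\R^\nu$ with first coordinate $1$ such that $v\cdot\sigma_k'=0$ for all $k$. A \emph{coframe} is a smooth $\C^N$-valued $1$-form $\Phi$ which is a real-linear isomorphism at each point. It defines the structure
\[
S(\Phi)=(\Phi^{-1}\circ i\circ\Phi,\ \Phi^{-1}\sigma_1,\dots,\Phi^{-1}\sigma_h).
\]
If $\Phi$ is closed, it is locally the differential of a diffeomorphism, so $S(\Phi)$ is integrable. For any smooth function $g$ with values in $\mathrm{GL}_N(\C)$, however large,
\begin{equation}\label{gauge}
g\sigma_k=\sigma_k\ \text{ for all }k\quad\Longrightarrow\quad S(g\Phi)=S(\Phi).
\end{equation}

\begin{definition}
A \emph{chart} of an integrable structure $\cS$ consists of an open set $\Omega\subset D^*$ with $D^*\setminus\Omega$ compact, a smooth map $x\colon\Omega\to(\C^*)^\nu$ and a closed $\C^{N-\nu}$-valued $1$-form $\eta$ on $\Omega$, such that:
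\begin{itemize}
\item[(i)] $\Phi=(dx/x,\eta)$ is a coframe, and $S(\Phi)=\cS$ on $\Omega$;
\item[(ii)] the \emph{level} $\ell=\sum_jv_j\log|x_j|$ is non-positive, and all the sets $K(c)=\{\ell\ge-c\}$ are compact.
\end{itemize}
We put $U(c)=\{\ell>-c\}$, which is empty for $c\le0$. The \emph{winding vector} of a loop in $\Omega$ is $\frac1{2\pi i}\oint dx/x\in\Z^\nu$.
\end{definition}

\begin{lemma}\label{escape}
Take a chart of an admissible structure and a point $p=(z,0)\in\Omega$. Every path tangent to $\cF$ and starting at $p$ stays in $\Omega$, and $\ell$ is constant on it. Let $P\in\R^\nu$ be such that the $P\cdot\sigma_k'$ are not all zero. If the integrals of $P\cdot dx/x$ over these paths are bounded, then $p$ escapes.
\end{lemma}

\begin{proof}
The first assertion holds because $d\ell$ vanishes on $\cF$ and the level sets are compact. Choose $k$ maximizing $|P\cdot\sigma_k'|$. By \eqref{Z}, the quotient $(P\cdot dx/x)(Z_k)/(P\cdot\sigma'_k)$ has real part at least $1/2$. So the forward $Z_k$-orbit of $p$ cannot be defined for all times. Since $\mathrm{Im}\,t=0$ on it, it reaches $|z|=1$.
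\end{proof}

Now fix $r\ge1$ and $T\ge3$. The \emph{size} of a chart is the maximum of $\|\Phi\|_r$, $\|\Phi^{-1}\|_r$ and the $\sup|\log|x_j||$, all taken over $K(T)$. The constants $C$ and $O(\cdot)$ below depend only on $n,h,v,\sigma_k,r,T$. The integer $q$ is assumed large in terms of these data, and we always put
\[
\delta=q^{-1/2}.
\]
Fix a smooth $\psi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The function $\psi_c=\psi((\ell+c)/\delta)$ is then $0$ for $\ell\le-c$ and $1$ for $\ell\ge-c+\delta$.

The following lemma provides the corrected monomials.

\begin{lemma}\label{mono}
Take a chart of size at most $\log q$. For $l=1,\dots,h$ let $c_l\le T$ and $\chi_l\in\R^\nu$, with $|\chi_l|\le q$, be such that $\chi_l\cdot dx/x$ is exact on $U(c_l)$. Let $P\in\Z^\nu$, $c\le T-1$ and $a_l\in\R$ satisfy
\[
|P-qv|\le q^{1/4},\qquad |a_l|\le e^{-\sqrt q},\qquad |a_l|\le e^{-q(c-c_l+3\delta)},
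\]
and put $\beta=P-\sum_la_l\chi_l$. Then there is a smooth function $F$, supported in $K(T)$, with $\|F\|_{r+1}\le e^{Cq}$ and
\begin{equation}\label{dF}
dF=F\,\beta\cdot\frac{dx}x+\zeta,\qquad \|\zeta\|_r\le e^{-\sqrt q/2}.
\end{equation}
Moreover there is a smooth function $\phi$ with $|\phi|\le1$ such that, on $U(c)$,
\begin{equation}\label{F}
F=e^{cq}x^Pe^{\phi},\qquad \log|F|=q(\ell+c)+O(q^{1/3}).
\end{equation}
\end{lemma}

\begin{proof}
Since $|d\ell|\le C\log q$ on $K(T)$, the balls of $D$ with radius $\delta/q$ and centre in $K(c_l-\delta)$ lie in $U(c_l)$. They are convex, and at most $q^C$ of them cover $K(c_l-\delta)$. On their union take a primitive of $\chi_l\cdot dx/x$ vanishing at a point of each connected component. Following chains of balls, we see that it is bounded by $q^C$. Its product with $\psi_{c_l-\delta}$ is a smooth function $u_l$ on $\Omega$ with $\|u_l\|_{r+1}\le q^C$. The form
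\[
\zeta_l=\chi_l\cdot dx/x-du_l
\]
has $C^r$ norm at most $q^C$ on $K(T)$, and vanishes where $\ell>-c_l+2\delta$.

Put $\phi=-\sum a_lu_l$, $G=e^{cq}x^Pe^\phi$ and $F=\psi_{c+2\delta}G$. On $K(T)$ we have $\log|G|=q(\ell+c)+O(q^{1/3})$, and the derivatives of $G$ of order at most $r+1$ are bounded by $q^C|G|$. This gives \eqref{F} and the bound on $F$. The identity in \eqref{dF} holds with
\[
\zeta=G\,d\psi_{c+2\delta}+\psi_{c+2\delta}\sum_la_lG\,\zeta_l .
\]
On the support of the first term $\ell\le-c-\delta$, and on the support of $\zeta_l$ we have $\ell\le-c_l+2\delta$. By the last hypothesis on $a_l$, each term has $C^r$ norm at most $\exp(-\sqrt q+O(q^{1/3}))$.
\end{proof}

\section{Divergence in presence of a multiplicative relation}

In this section we shall prove Theorem \ref{T2}. By Remark \ref{prod} we may assume that all the entries of $Q$ are positive. We may also take $\alpha_k=Q\cdot\theta_k$. The numbers $R\cdot\theta_k$ are integers, and $Q,R$ are linearly independent because $\alpha\notin\Q^h$. On $D^*$ put
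\[
x=(c_*z^Q,e^{2\pi it_1},\dots,e^{2\pi it_h}),\qquad y=z^R\exp\Bigl(-2\pi i\sum_k(R\cdot\theta_k)t_k\Bigr),
\]
where $c_*>0$ is small. Choose a list $\eta_0$ of $n-2$ of the forms $dz_j/z_j$ so that $(dx/x,dy,\eta_0)$ is a coframe, and let $\sigma_k$ be its constant value on the standard $X_k$. With $\nu=h+1$ and $v=(1,-\alpha)$ we obtain a chart of the standard structure. We have $\sigma_k'=2\pi i(\alpha_k,\e_k)$, and \emph{the $y$-component of each $\sigma_k$ is zero}.

All the charts in this section will have $\eta=(dy,\eta_0)$ for some smooth function $y$. Such a function is constant along $\cF$.

\begin{definition}
A \emph{marking} of a chart consists of \emph{depths} $T-1\ge c_1\ge\dots\ge c_h\ge0$ and of linearly independent vectors $\gamma_1,\dots,\gamma_{h+1}\in\Z^{h+1}$ with $|v\cdot\gamma_{h+1}|\ge1$, such that for $l=1,\dots,h$ the winding vector of every loop in $U(c_l)$ lies in
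\[
V_l=\mathrm{span}_\R(\gamma_{l+1},\dots,\gamma_{h+1}).
\]
We put $c_0=+\infty$ and $V_0=\R^{h+1}$. The \emph{size} of a marked chart is the maximum of the size of the chart, of $\sup_{K(T)}|y|$ and of the $|\gamma_l|$.
\end{definition}

Every chart has a trivial marking, with all the depths equal to zero and $\gamma_{h+1}=\e_1$. The key step is that each small divisor increases one of the depths.

\begin{proposition}\label{step}
Let $q$ be large and $\|q\alpha\|=e^{-bq}$, with $b\ge q^{-1/4}$. Let $\cS$ be an admissible structure with a marked chart of size at most $\log q$, and let $p=(z,0)\in\Omega$ satisfy $\ell(p)\ge2-T$. Then there is an integrable structure $\cS'$, equal to $\cS$ outside $K(T)$ and with $\|\cS'-\cS\|_r\le e^{-\sqrt q/4}$, which has a chart and satisfies one of the following:
\begin{itemize}
\item[(A)] $p$ escapes for $\cS'$, provided that $\cS'\in\cN$;
\item[(B)] the new chart contains $p$ and has a marking of size at most $\exp\exp(q^2)$, with
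\[
\ell'(p)\ge\ell(p)-\delta,\qquad \sum_{l=1}^hc_l'\ge\sum_{l=1}^hc_l+\frac b{2h}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the available depth.} Choose $P\in\Z^{h+1}$ with first coordinate $q$ and $|P-qv|=e^{-bq}$. Write $\gamma=\gamma_{h+1}$. Then $P\cdot\gamma$ is non-zero and has the sign of $v\cdot\gamma$. Let $(\chi_l)$ be the basis dual to $(\gamma_l)$, and put
\[
\beta=\frac{P\cdot\gamma}{v\cdot\gamma}\,v,\qquad a_l=(P-\beta)\cdot\gamma_l .
\]
Then $\beta=P-\sum_{l\le h}a_l\chi_l$, $\beta\cdot\sigma_k'=0$, $|\chi_l|\le q$ and $|a_l|\le qe^{-bq}$. The $a_l$ are not all zero, since $P$ is not proportional to $v$. As $\chi_l$ is orthogonal to $V_l$, the form $\chi_l\cdot dx/x$ is exact on $U(c_l)$. Therefore Lemma \ref{mono} applies to every $c\le\min(c^\sharp,T-1)$, where
\[
c^\sharp=\min_{1\le l\le h}\Bigl(c_l+\frac1q\log\frac1{|a_l|}\Bigr)-3\delta .
\]
Let $\iota$ be an index attaining this minimum. Then $c^\sharp\ge c_\iota+b-4\delta$.

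If $c^\sharp\ge T-1$, we take $c=T-1$. Otherwise we have
\begin{equation}\label{alow}
|a_\iota|\ge e^{-Tq},
\end{equation}
and we choose $c$ as follows. The differences $\min(c^\sharp,c_{\mu-1})-\min(c^\sharp,c_\mu)$, for $1\le\mu\le\iota$, add up to $c^\sharp-c_\iota$. Hence there is $\mu\le\iota$ for which
\begin{equation}\label{gain}
c:=\min(c^\sharp,c_{\mu-1})\quad\text{satisfies}\quad c-4\delta\ge c_\mu+\frac{b-4\delta}h-4\delta\ge c_\mu+\frac b{2h}.
\end{equation}

\emph{Step 2: a shear.} Let $F$ be given by Lemma \ref{mono}, and put $y'=y+F$. By \eqref{dF},
\[
\Phi_1:=(dx/x,\,dy',\,\eta_0)=g\,(dx/x,\,dy+\zeta,\,\eta_0),
\]
where $g$ adds $F\beta\cdot\xi$ to the $y$-component of a vector with $x$-component $\xi$. This matrix fixes the $\sigma_k$. Thus $\Phi_1$ is a closed coframe, and by \eqref{gauge} the structure $\cS_1=S(\Phi_1)$, extended by $\cS$ outside $K(T)$, satisfies $\|\cS_1-\cS\|_r\le q^Ce^{-\sqrt q/2}$. The $C^r$ norms of $\Phi_1$ and $\Phi_1^{-1}$ on $K(T)$ are at most $e^{Cq}$.

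On $U=U(c-\delta/2)$ we have $|y/F|<1/2$ by \eqref{F}. So, for a bounded smooth function $\phi'$,
\begin{equation}\label{y}
y'=e^{cq}x^Pe^{\phi'},\qquad \log|y'|=q(\ell+c)+O(q^{1/3})\qquad\text{on }U.
\end{equation}
If $c=T-1$, then $p\in U$. Since $y'$ is constant along the new foliation, \eqref{y} and Lemma \ref{escape} give (A) with $\cS'=\cS_1$. From now on we assume \eqref{alow} and \eqref{gain}. We shall use $y'$ to unwind the monomial $x^P$.

\emph{Step 3: two lattice vectors.} Let $\Gamma=\Z^{h+1}\cap V_{\mu-1}$, and let $d\ge1$ generate the group $P\cdot\Gamma$. Note that $d\le|P\cdot\gamma|\le q^2$. The vectors
\[
E_l=(P\cdot\gamma_l)\gamma-(P\cdot\gamma)\gamma_l\in\Gamma,\qquad \mu\le l\le h,
\]
form a basis of $V_{\mu-1}\cap P^\perp$, and $v\cdot E_l=(v\cdot\gamma)a_l$. By \eqref{alow}, the number $\kappa=|v\cdot E_\iota|$ satisfies $e^{-Tq}\le\kappa\le e^{-\sqrt q}$.

Take $B_0\in\Gamma$ with $P\cdot B_0=d$. Subtracting integer multiples of the $E_l$, we may assume that $B_0-d\gamma/(P\cdot\gamma)$ lies in the parallelepiped they span. Then $|B_0|\le q^C$. Adding suitable multiples of $E_\iota$ to $-B_0$ and to $B_0$, we get $B_1,B_2\in\Gamma$ with
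\begin{equation}\label{Bj}
P\cdot B_1=-d,\qquad P\cdot B_2=d,\qquad \kappa\le v\cdot B_j\le2\kappa,\qquad |B_j|\le e^{Cq}.
\end{equation}
Put $r_1=q+1/d$, $r_2=q$ and $W=r_1B_1+r_2B_2$. Then
\begin{equation}\label{W}
dW\in\Gamma,\qquad P\cdot W=-1,\qquad v\cdot W>0 .
\end{equation}

\emph{Step 4: the new chart.} Since $c\le c_{\mu-1}$, a loop in $U$ has a winding vector $\xi\in\Gamma$. By \eqref{y}, $y'$ winds $P\cdot\xi\in d\Z$ times along it. Hence there is a smooth function $Y$ on $U$ with $Y^d=e^{-3\sqrt q}y'$. For $j=1,2$ put
\[
w_j=\pm\,\psi_{c-\delta}\,Y^{dr_j},
\]
extended by zero outside $U$, with the signs chosen so that $|1+w_j(p)|\ge1$. By \eqref{y} we have $|w_j|\le e^{Cq^2}$ everywhere, and
\begin{equation}\label{w}
|Y^{dr_j}|\le e^{-q^{3/2}/2}\ \text{ on }U\cap\{\ell\le-c+2\delta\},\qquad |w_j|>1\ \text{ on }U(c-4\delta).
\end{equation}
On $\Omega'=\Omega\setminus\{(1+w_1)(1+w_2)=0\}$ define, componentwise,
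\[
x'=e^{-\delta\e_1}\,x\,(1+w_1)^{B_1}(1+w_2)^{B_2}.
\]
The corresponding level is
\[
\ell'=\ell-\delta+\sum_{j=1,2}(v\cdot B_j)\log|1+w_j| .
\]
Each term of the sum is at most $2C\kappa q^2\le\delta/2$. Thus $\ell'\le\ell$, and $\ell'\to-\infty$ at the removed set because $v\cdot B_j>0$. So the new sets $K'(\cdot)$ are compact. Also $\ell'(p)\ge\ell(p)-\delta$.

We have $dw_j=r_jw_j\,dy'/y'\pm Y^{dr_j}d\psi_{c-\delta}$, and therefore
\[
\Phi':=(dx'/x',\,dy',\,\eta_0)=g'\,(dx/x+\zeta',\,dy',\,\eta_0),\qquad
\zeta'=\sum_j\pm B_j\frac{Y^{dr_j}}{1+w_j}\,d\psi_{c-\delta},
\]
where $g'$ adds multiples of the $y$-component to the $x$-components. This matrix fixes the $\sigma_k$, whose $y$-components vanish. By \eqref{Bj} and \eqref{w}, $\zeta'$ has compact support in $\Omega'\cap K(T)$, and $\|\zeta'\|_r\le\exp(Cq-q^{3/2}/2)$.

It follows that $\Phi'$ is a closed coframe and, by \eqref{gauge}, that $S(\Phi')=\cS_1$ outside the support of $\zeta'$. In particular this holds near the removed set. So $S(\Phi')$ extends by $\cS_1$ to a smooth integrable structure $\cS'$ on $D$, with $\|\cS'-\cS_1\|_r\le\exp(Cq-q^{3/2}/2)$. This gives the required bound on $\cS'-\cS$.

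On $K'(T)\subset K(T)$ we have $\log|1+w_j|\ge-T/\kappa\ge-Te^{Tq}$. Hence the size of the new chart, together with $\sup|y'|$, is at most $\exp(e^{Cq})$.

\emph{Step 5: the new marking.} Put $c_\mu'=c-4\delta$ and $c_l'=c_l$ for $l\ne\mu$. By \eqref{gain} these depths are ordered and their sum has increased by at least $b/(2h)$. Consider a loop in $U'(c_l')\subset U(c_l')$, with winding vector $\xi$ for $x$ and $\xi'$ for $x'$.

If $l<\mu$, then $\xi'\in\xi+\Z B_1+\Z B_2\subset V_l$. If $l\ge\mu$, the loop lies in $U(c-4\delta)$, where $1+w_j$ winds like $w_j$, that is $r_j\,P\cdot\xi$ times. In this case
\[
\xi'=\pi(\xi):=\xi+(P\cdot\xi)W .
\]
By \eqref{W}, $\pi$ is a projection onto $P^\perp$ which maps $V_{\mu-1}$ onto $V_{\mu-1}\cap P^\perp$. So $\xi'\in V_{\mu-1}\cap P^\perp$ if $l=\mu$, and $\xi'\in\pi(V_l)$ if $l>\mu$.

Consider the integer vectors $d\pi(\gamma_{h+1}),d\pi(\gamma_h),\dots,d\pi(\gamma_\mu)$. They span $V_{\mu-1}\cap P^\perp$, so exactly one of them lies in the span of its predecessors. Delete it, and append $\gamma,\gamma_{\mu-1},\dots,\gamma_1$ to the list. Call the resulting vectors $\gamma'_{h+1},\dots,\gamma_1'$. They are independent and have norm at most $e^{Cq}$, and
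\[
V_l'=V_l\ \ (l<\mu),\qquad V_\mu'=V_{\mu-1}\cap P^\perp,\qquad V_l'\supset\pi(V_l)\ \ (l>\mu).
\]
Finally, the two terms of $v\cdot\pi(\gamma)=v\cdot\gamma+(P\cdot\gamma)(v\cdot W)$ have the same sign. Hence the first vector was not deleted, and $|v\cdot\gamma'_{h+1}|\ge1$. This proves (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We apply Proposition \ref{limit} to the set of admissible structures having a chart of the above form. Let such a structure, $r$ and $\epsilon$ be given. Since $D^*\setminus\Omega$ is compact, there is $p=(z,0)\in\Omega$ with $|z|<\epsilon$. Put $T=3-\ell(p)$ and give the chart the trivial marking.

Let $(q_j)$ and $(b_j)$ be given by Lemma \ref{sparse}. Take $j_0$ so large that the initial size is at most $\log q_{j_0}$ and that $\sum_{j\ge j_0}q_j^{-1/2}\le1$. Require also that $\sum_{j\ge j_0}e^{-\sqrt{q_j}/4}$ be smaller than $\epsilon$ and small enough to keep us in $\cN$.

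Apply Proposition \ref{step} with $q=q_{j_0},q_{j_0+1},\dots$. As long as (B) occurs we can continue, because $\exp\exp(q_j^2)\le\log q_{j+1}$ and the level of $p$ stays at least $2-T$. The sum of the depths is at most $hT$, whereas $\sum b_j=\infty$. So (A) occurs after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The sufficiency of \eqref{B} is the theorem of \cite{St,R} recalled in the introduction. Assume that \eqref{B} fails. The group $\Z^n/\Rel(\Lambda)$ has rank one. If some $\Lambda_k$ were not unitary, the homomorphism $P\mapsto\log|\Lambda_k^P|$ on this group would have finite kernel and discrete image, and $\omega_\Lambda$ would be bounded away from zero. So all the $\Lambda_k$ are unitary.

Choose $Q$ with positive entries outside the hyperplane spanned by $\Rel(\Lambda)$. Then $\Lambda_k^Q=e^{2\pi i\alpha_k}$ with $\alpha\notin\Q^h$. Let $a$ be the index of $\Rel(\Lambda)+\Z Q$ in $\Z^n$. For $P\in\Z^n$ we have $aP\equiv qQ$ modulo $\Rel(\Lambda)$, with $|q|\le C|P|$. Only finitely many classes of $P$ have $q=0$, and for the others
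\[
\max_k|\Lambda_k^P-1|\ge a^{-1}\max_k|e^{2\pi iq\alpha_k}-1|\ge 4a^{-1}\|q\alpha\| .
\]
Thus $\omega_\Lambda(m)\ge C^{-1}\omega_\alpha(Cm)$, and $\alpha$ is non-Brjuno. As $n\ge2$, we have $\Rel(\Lambda)\ne0$, and Theorem \ref{T2} applies.
\end{proof}

\section{Divergence with multiplicatively independent eigenvalues}

Without relations there is no first integral $y$ to shear. We shall instead unwind $x^P$ directly, and for this we need eigenvalues with a suitable arithmetic. We first deal with $n=2$.

Let $(m_j)_{j\ge0}$ be the sequence associated to $\alpha$ by Lemma \ref{sparse}, with its first terms discarded so that $m_0$ is large. In this section we define $b_j$ by
\[
\eps_j=\max(\|m_j\alpha\|,e^{-m_j})=e^{-b_jm_j}.
\]
Then $m_j^{-1/4}\le b_j\le1$ and $\sum b_j=\infty$. Put $d_{0,l}=0$ for $1\le l\le h$. For $j\ge1$ choose an index $\iota(j)$ minimizing $d_{j-1,l}$, and obtain $(d_{j,l})_l$ by adding $b_j/8$ to that entry. Thus $\max_ld_{j,l}\to\infty$.

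Given vectors $P_j\in\Z^{h+2}$, we define lists $(\chi_{j,l})_{1\le l\le h}$ in the same way. We start with $\chi_{0,l}=(0,0,\e_l)$, and at stage $j$ we replace the entry of index $\iota(j)$ by $P_j$. Finally, for $\theta',\theta''\in\R^h$, $s\in\R$ and $P=(q,q',\mathbf p)\in\R^{h+2}$ we write
\[
e(P)=q\theta'+q'\theta''+\mathbf p\in\R^h,\qquad v(s)=(1,s,-\theta'-s\theta'')\in\ker e .
\]

\begin{lemma}\label{arith}
There are $\theta',\theta''\in\R^h$, $s>0$, $\tau>0$ and $P_j,A_j\in\Z^{h+2}$ with the following properties, where $v=v(s)$ and $q_j$ is the first coordinate of $P_j$:
\begin{itemize}
\item[(a)] $2m_j\le q_j\le4m_j$ and $|P_j-q_jv|\le q_j^{1/4}$;
\item[(b)] $P_j\cdot A_j=1$, $\chi_{j-1,l}\cdot A_j=0$ for all $l$, and $\frac12m_j^{-2}\le-v\cdot A_j\le2m_j^{-2}$;
\item[(c)] $|e(P_j)|\ge\eps_j/2$, and $e(P_j)=\sum_la_le(\chi_{j-1,l})$ with $|a_l|\le m_j\eps_j$;
\item[(d)] $|e(P)|\ge|P|^{-\tau}$ for all large $P\in\Z^{h+2}$ which are not multiples of any $P_j$;
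\item[(e)] $1$ and the $2h$ coordinates of $\theta',\theta''$ are linearly independent over $\Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $\theta'=\theta''=0$ and $s=1$. At stage $j$ we shall choose $P_j$ and $A_j$, and move $(\theta',\theta'',s)$ by $O(m_j^{-1/2})$ in such a way that
\begin{equation}\label{box}
e(P_j)\in\eps_j\bigl(\e_{\iota(j)}+[0,\tfrac1{4h}]^h\bigr).
\end{equation}
The parameters in the statement will be the limits. The later moves change $e(P_j)$ by $O(m_jm_{j+1}^{-1/2})=o(\eps_j)$.

Write $m=m_j$, $\eps=\eps_j$ and $\chi_l=\chi_{j-1,l}$, and let $L$ denote various fixed powers of $\log m$. We have $|\chi_l|\le L$. During stage $j$ and at all later times, the matrix with columns $e(\chi_l)$ is diagonally dominant by \eqref{box}, and its inverse has norm $O(e^{m_{j-1}})\le L$.

\emph{Choice of $P_j$ and $A_j$.} The integer vectors orthogonal to the $\chi_l$ form a primitive lattice of rank two and covolume at most $L$. It has a basis $A',A''$ of norm at most $L$. The map $P\mapsto(P\cdot A',P\cdot A'')$ sends $\Z^{h+2}$ onto $\Z^2$. Reducing modulo the $\chi_l$, we find preimages of $(1,0)$ and $(0,1)$ of norm at most $L$.

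By Legendre's sieve, for every integer $a\ne0$ each interval of length $C|a|^{1/4}$ contains an integer prime to $a$. So we can adjust an integer point nearest to $3mv(s)$ to a point $P_j=(q,q',\mathbf p)$ with $|P_j-3mv(s)|\le m^{1/2}$ and with $P_j\cdot A'$, $P_j\cdot A''$ coprime. B\'ezout's identity gives $A_j\in\Z A'+\Z A''$ with $P_j\cdot A_j=1$ and $|A_j|\le mL$. In particular $P_j$ is primitive.

\emph{Choice of $\theta',\theta''$.} Use $e(P_j)$ and $\theta''$ as coordinates. Let the first range over the box \eqref{box}, and the second over a cube of side $1/m$ containing its old value. Any such choice moves $(\theta',\theta'')$ by $O(m^{-1/2})$. We claim that it can be made so that
\begin{align}
|e(P)|&\ge m^{-3}|P|^{-h-3}&&\text{for all }P\in\Z^{h+2}\setminus\Z P_j,\label{dio}\\
\mathrm{dist}(H\cdot(\theta',\theta''),\Z)&\ge\eps m^{-3}&&\text{for all }H\in\Z^{2h}\text{ with }0<|H|\le j.\label{ind}
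\end{align}
For $P=(a,a',\mathbf a)\notin\Z P_j$ we have
\[
q\,e(P)=a\,e(P_j)+(a'q-aq')\theta''+(q\mathbf a-a\mathbf p).
\]
If $a'q\ne aq'$, or if $|a|\eps>1/4$, then by varying one coordinate we make a component of $e(P)$ sweep an interval of length at least $1/(Cm^2)$. So \eqref{dio} fails for this $P$ on a proportion $O(m^{-1}|P|^{-h-3})$ of the choices. In the remaining case $q\mathbf a\ne a\mathbf p$, hence $|e(P)|\ge1/(2q)$ and \eqref{dio} holds.

In the same way $H\cdot(\theta',\theta'')$ sweeps an interval of length at least $\eps/(Cm)$. Each $H$ thus excludes a proportion $O(m^{-2})$, and there are at most $m$ of them. The total excluded proportion is $O(1/m)$, which proves the claim.

\emph{Choice of $s$.} With the new $\theta',\theta''$, put $u=(0,1,-\theta'')$. The vectors $v(q'/q)$ and $u$ span $\ker e$. Together with the $\chi_l$ they form a basis whose inverse matrix has norm at most $L$. From $P_j=q\,v(q'/q)+(0,0,e(P_j))$ we get $v(q'/q)\cdot A_j=O(1/m)$. Since $|A_j|\ge1$ and $\chi_l\cdot A_j=0$, it follows that $|u\cdot A_j|\ge1/L$. So there is a new value of $s$ with $|s-q'/q|\le L/m$ and $v(s)\cdot A_j=-m^{-2}$. It differs from the old one by $O(m^{-1/2})$, and $|P_j-qv(s)|\le L$.

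\emph{The limit.} The moves after stage $j$ add up to $O(m_{j+1}^{-1/2})$. This gives $s>0$, (a), (b) and (c), and (e) follows from \eqref{ind}. For (d), take the least $j$ with $|P|^{4(h+4)}\le m_{j+1}$. The later moves change $e(P)$ by less than half of the bound in \eqref{dio}, and $m_j<|P|^{4(h+4)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let first $n=2$ and $\theta_k=(\theta_k',\theta_k'')$. The eigenvalues are multiplicatively independent by (e). A simultaneous divisor of order at most $m$ is at least $4|e(P)|$, where $P\ne0$ is an integer vector with $|P|\le Cm$ whose first two coordinates are at most $m$ in modulus. If $P$ is a multiple of $P_j$, then $m\ge m_j$ and $|e(P)|\ge\eps_j/2\ge\omega_\alpha(m)/2$. Together with (d), this gives the lower bound for $\omega_\Lambda$.

Take $\nu=N=h+2$ and $\sigma_k=2\pi i(\theta_k',\theta_k'',\e_k)$, so that $(P\cdot\sigma_k)_k=2\pi i\,e(P)$. Since $s>0$, the map $x=(c_*z_1,z_2,e^{2\pi it_1},\dots,e^{2\pi it_h})$ is a chart of the standard structure for small $c_*>0$. We apply Proposition \ref{limit} to the admissible structures having a chart. Given such a structure, $r$ and $\epsilon$, choose $p=(z,0)\in\Omega$ with $|z|<\epsilon$. Put $T=4-\ell(p)$, take $j_0$ large, and set
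\[
c_{j,l}=d_{j,l}-\max_{l'}d_{j_0,l'} .
\]
For $j\ge j_0$, until some $c_{j,l}$ exceeds $T-3$, we shall construct structures with charts of size at most $\log q_{j+1}$ in which
\begin{equation}\label{exact}
\chi_{j,l}\cdot dx/x\ \text{ is exact on }U(c_{j,l}),\qquad l=1,\dots,h.
\end{equation}
For $j=j_0$ these sets are empty, and the given chart will do.

Assume the construction done for $j-1$, and write $q,P,A,\iota$ for $q_j,P_j,A_j,\iota(j)$. Put $c=c_{j,\iota}+\delta\le T-1$. By the choice of $\iota$ we have $c-c_{j-1,l}\le b_j/8+\delta$ for all $l$. By (a) and (c),
\[
|a_l|\le m_je^{-b_jm_j}\le e^{-q(b_j/8+4\delta)} .
\]
So Lemma \ref{mono} applies. Moreover $\beta\cdot\sigma_k=0$ by (c), and $\beta\cdot A=1$ by (b). Replacing $F$ and $\zeta$ by their opposites if necessary, we have $|1+F(p)|\ge1$. On $\Omega'=\Omega\setminus\{F=-1\}$ put
\[
x'=e^{-\delta\e_1}\,x\,(1+F)^{-A}.
\]
From \eqref{dF} and $\beta\cdot A=1$ we obtain
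\[
\frac{dx'}{x'}=g\Bigl(\frac{dx}x-A\zeta\Bigr),\qquad g\xi=\xi-\frac F{1+F}(\beta\cdot\xi)A,\qquad\det g=\frac1{1+F}.
\]
Let $\cS'$ be $S(dx/x-A\zeta)$ on $\Omega$, and the previous structure outside $K(T)$. It is smooth on $D$ and differs from the previous structure by at most $e^{-\sqrt q/4}$ in $C^r$ norm. By \eqref{gauge} it equals $S(dx'/x')$ on $\Omega'$. This set is dense in $\Omega$, because \eqref{dF} shows that $dF\ne0$ where $F=-1$. Hence $\cS'$ is integrable.

The new level is $\ell'=\ell-\delta-(v\cdot A)\log|1+F|$. By (b) and $|F|\le e^{Cq}$ we have $\ell'\le\ell$ and $\ell'(p)\ge\ell(p)-\delta$, and $\ell'\to-\infty$ at $\{F=-1\}$. On $K'(T)$ we have $|1+F|\ge e^{-Cq^2}$. So $x'$ is a chart of size at most $e^{Cq^2}\le\log q_{j+1}$.

For $l\ne\iota$ the form in \eqref{exact} is unchanged, since $\chi_{j-1,l}\cdot A=0$. For $l=\iota$, \eqref{F} shows that on $U(c-\delta)$ we have $|F|>1$ and
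\[
(x')^P=\text{const}\cdot\frac{x^P}{1+F}=\text{const}\cdot\frac{e^{-\phi}}{1+1/F},
\]
which has a single-valued logarithm. This proves \eqref{exact} for $j$.

If $j_0$ is large, all these structures are admissible and $\epsilon$-close in $C^r$ norm to the given one, and the level of $p$ stays at least $3-T$. Eventually some $c_{j,l}$ exceeds $T-3$. The compact level set through $p$ then lies in $U(c_{j,l})$, where $\chi_{j,l}\cdot dx/x$ has a primitive. As $e(\chi_{j,l})\ne0$, the point $p$ escapes by Lemma \ref{escape}. So $\Lambda$ is not rigid.

For $n>2$, add $n-2$ coordinates with arbitrary angles $\theta_{k,3},\dots,\theta_{k,n}$. By the Borel--Cantelli lemma, for almost every choice there is $c>0$ such that $\|P\cdot\theta_1\|\ge c|P|^{-n-1}$ for all $P\in\Z^n$ whose last $n-2$ entries are not all zero. For almost every choice the eigenvalues also remain multiplicatively independent. Remark \ref{prod} concludes the proof.
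\end{proof}

\begin{remark}
The proof of Proposition \ref{limit} shows that in all our examples the origin is Lyapunov unstable for at least one of the germs. So the germs are not even topologically linearizable.
\end{remark}

\appendix
\section*{Appendix: Lacunary Brjuno-type series}
\setcounter{section}{1}\setcounter{theorem}{0}

The size of our charts grows very quickly. This is harmless because the denominators which make a Brjuno series diverge are very sparse.

\begin{lemma}\label{sparse}
Let $\alpha$ be non-Brjuno. There are positive integers $q_j$ such that, with $b_j=q_j^{-1}\log(1/\|q_j\alpha\|)$,
\[
b_j\ge q_j^{-1/4},\qquad q_{j+1}\ge\exp\exp\exp(q_j^2),\qquad\sum_jb_j=+\infty .
\]
\end{lemma}

\begin{proof}
Put $b(q)=q^{-1}\log(1/\|q\alpha\|)$. For each $\nu\ge0$ take the least $q\le2^{\nu+1}$ realizing $\omega_\alpha(2^{\nu+1})$, and let $\mathcal Q$ be the set of these integers. Since $\sum_{2^{\nu+1}\ge q}2^{-\nu}\le4/q$, we have $\sum_{q\in\mathcal Q}b(q)=\infty$. The set $\mathcal Q$ has at most one element in each interval $(2^\nu,2^{\nu+1}]$. So the series still diverges after we discard the elements with $b(q)<q^{-1/4}$.

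Let $q<q'$ be two remaining elements, and let $\mathbf p,\mathbf p'$ be integer vectors nearest to $q\alpha,q'\alpha$. As $\|q'\alpha\|<\|q\alpha\|$, we have $\mathbf p/q\ne\mathbf p'/q'$. Hence
\[
1\le|q'\mathbf p-q\mathbf p'|\le q'\|q\alpha\|+q\|q'\alpha\|\le2q'e^{-q^{3/4}},
\]
that is, $q'\ge\frac12\exp(q^{3/4})$. Number the remaining elements in increasing order and split them according to their index modulo $5$. One of the five subsequences has a divergent series, and it has the required growth once its first terms are discarded.
\end{proof}

\end{document}
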